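# Factorization homology without handles or isotopies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayala and Francis characterized factorization homology of topological manifolds by ⊗-excision. The known extensions to singular spaces and group actions require smoothness. We prove the characterization for Siebenmann's topological CS spaces and for locally linear actions of compact Lie groups, where handle decompositions need not exist. We determine its exact form for an arbitrary symmetric monoidal target. For topological manifolds, we show that the topology on the spaces of embeddings can be discarded. We also remove the hypotheses of conical smoothness and "enough good disks" from the gluing theorem for constructible factorization algebras.

## 1. Introduction

### 1.1 Known results

Let $V$ be a presentable symmetric monoidal ∞-category whose tensor product preserves colimits in each variable. Ayala and Francis [AF, Theorem 3.24] proved that factorization homology identifies $B$-framed $n$-disk algebras in $V$ with ⊗-excisive symmetric monoidal functors on the topologically enriched category of finitary $B$-framed topological $n$-manifolds. They also treat manifolds with boundary. The strongest later results I know are these.

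* Ayala, Francis and Tanaka [AFT2] prove the theorem for *conically smooth* stratified spaces, when $V$ has sifted colimits preserved by ⊗. They include non-finitary spaces by adding an exhaustion axiom.
* Weelinck [We] and Horev [Ho] prove versions for *smooth* actions of finite groups.
* For isotopy-invariant functors on a topological manifold, Arakawa [Ar] proves that Weiss descent is equivalent to being Kan extended from disks.
* Karlsson, Scheimbauer and Walde [KSW], extending Matsuoka [Mt], prove that constructible factorization algebras are determined by disks and can be glued. They require a conically smooth space with "enough good disks". This hypothesis persists in [SSS], where it is noted that it can be avoided by changing the definition to demand hyperdescent.

The classification theorems above prove uniqueness by induction over a handle decomposition. This method is unavailable for topological singular spaces. For example, a compact locally linear $G$-manifold, with $G$ finite, need not have the equivariant homotopy type of a finite complex [Q].

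### 1.2 Definitions

For a compact Hausdorff space $L$, let $cL$ be the open cone, with vertex $v$ and radial coordinate $t\in[0,\infty)$. The cone on $\emptyset$ is a point. Put $c_rL=\{t<r\}$.

A **CS space** [Si] is a second countable Hausdorff space $X$ with a bounded function $d:X\to\mathbb N$, the dimension of the stratum, such that every point is the centre $\varphi(0,v)$ of a chart. A **chart** is an open embedding $\varphi:\mathbb R^i\times cL\to X$ such that $d\varphi=i$ on the **core** $\mathbb R^i\times\{v\}$, while off the core $d\varphi$ exceeds $i$ and depends only on the $L$-coordinate. Transition maps are merely continuous, and $L$ need not be a CS space. Topological $n$-manifolds are the case $d\equiv n$.

Embeddings are always open and preserve $d$. They form an ordinary category $\mathbf{CS}^\delta$ and, with the compact-open topology, an ∞-category $\mathbf{CS}$. Both are symmetric monoidal under ⊔.

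A **basic** is a CS space with a surjective chart. Its core is the set where $d$ is minimal. A **multibasic** is a finite disjoint union of basics. Multibasics span a full subcategory $\mathbf D\subset\mathbf{CS}$. An embedding of multibasics is **tight** if it is bijective on components and sends cores into cores.

A **conical basis** of $X$ is a set $\mathfrak B$ of basic open subsets such that every point is the centre of a **$\mathfrak B$-chart**. This means a chart $\varphi$ with $\varphi(O\times c_rL)\in\mathfrak B$ for all $0<r<\infty$ and all open $O\subset\mathbb R^i$ diffeomorphic to $\mathbb R^i$. The default choice is the set of all basic open subsets. The members of $\mathfrak B$ inside an open set $U$ form a conical basis of $U$. Let $\mathrm{Disk}(U)$ be the poset of their finite disjoint unions, including $\emptyset$.

A **cut**, or collar-gluing, of $U$ is a continuous map $f:U\to[-1,1]$ with a homeomorphism $f^{-1}(-1,1)\cong N\times(-1,1)$ over $(-1,1)$, under which $d$ depends only on the $N$-coordinate. Let $\mathcal T$ be the poset of nonempty finite subsets of $(-1,1)$ under reverse inclusion. Put $U_T=U\setminus f^{-1}(T)$.

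A functor $F:\mathrm{Open}(X)\to C$ to any ∞-category is

* **constructible** if it inverts the tight inclusions in $\mathrm{Disk}(X)$;
* **excisive** if $F(U)$ is the colimit of $(F(U_T))_{T\in\mathcal T}$ for every cut of every open $U$;
* **exhaustive** if it sends unions of increasing sequences to colimits.

For symmetric monoidal functors on the enriched category, excision is the usual ⊗-excision (Lemma 3.5).

A **geometry** is a small symmetric monoidal ∞-category $\mathcal M$, with a full subcategory $\mathcal D$, of one of three kinds.

* *Enriched.* There is a symmetric monoidal functor $\mathcal M\to\mathbf{CS}$ that is a right fibration, and $\mathcal D$ is the preimage of the multibasics. Examples are $\mathbf{CS}$ itself, $B$-framed topological $n$-manifolds, and manifolds with boundary.
* *Discrete.* The same, with $\mathbf{CS}^\delta$ in place of $\mathbf{CS}$.
* *Equivariant.* Fix a compact Lie group $G$. Then $\mathcal M$ consists of locally linear topological $G$-manifolds of dimension $n$, with the spaces of equivariant embeddings. The objects of $\mathcal D$ are finite disjoint unions of tubes $G\times_HE$, with $E$ an orthogonal representation of a closed subgroup $H$.

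Each $M\in\mathcal M$ has an underlying CS space $X$ and a functor $\rho_M:\mathrm{Open}(X)\to\mathcal M$ with $\rho_M(X)=M$. In the first two cases this comes from the equivalence of slices given by the right fibration. In the third, $X=M/G$, with the images of tubes as conical basis (§5).

A **homology theory** is a symmetric monoidal functor $F:\mathcal M\to V$ such that every $F\rho_M$ is constructible, excisive and exhaustive. These form an ∞-category $\mathbf H(\mathcal M,V)$. A **disk algebra** is a symmetric monoidal functor $A:\mathcal D\to V$. It is constructible if it inverts tight inclusions. Constructibility is automatic in enriched and equivariant geometries (Lemma 3.1).

Call $A$ **integrable** if

1. $\int_MA=\operatorname{colim}_{\mathcal D_{/M}}A$ exists for every $M$, and
2. for all $M,M'$, the maps $A(D)\otimes A(D')\to\int_MA\otimes\int_{M'}A$ form a colimit cone indexed by $\mathcal D_{/M}\times\mathcal D_{/M'}$.

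### 1.3 New results

**Theorem A.** *Let $\mathcal M$ be a geometry and $V$ any symmetric monoidal ∞-category. Restriction*
$$\mathbf H(\mathcal M,V)\longrightarrow\mathrm{Fun}^\otimes(\mathcal D,V)$$
*is fully faithful. Its essential image consists of the constructible integrable algebras, and the inverse is $A\mapsto\int A$.*

*If $V$ has geometric realizations and sequential colimits, preserved by ⊗ in each variable, then every constructible algebra is integrable.*

No smoothness is assumed. Moreover, uniqueness holds for every target, including $(\mathrm{Mod}_k^{\mathrm{op}},\otimes)$, which [AF] excludes.

The underlying statement needs no monoidal structure. A **Weiss diagram** in $U$ is a functor $\chi:I\to\mathrm{Open}(U)$ from a small category such that, for every finite $S\subset U$, the full subcategory $\{\alpha:S\subset\chi(\alpha)\}$ is weakly contractible. A **Weiss cover** of $U$ is a family of open subsets $U_a$ such that every finite subset of $U$ lies in one of them. Its Čech diagram $T\mapsto\bigcap_{a\in T}U_a$, indexed by nonempty finite sets $T$, is a Weiss diagram.

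**Theorem B.** *Let $X$ be a CS space with a conical basis, $C$ any ∞-category, and $F:\mathrm{Open}(X)\to C$ constructible. The following are equivalent.*

1. *$F$ is excisive and exhaustive.*
2. *(Weiss descent.) $F(U)$ is the colimit of $F$ over the Čech diagram of every Weiss cover of every open $U$.*
3. *(Hyperdescent.) $F(U)$ is the colimit of $F$ over every Weiss diagram in every open $U$.*
4. *$F(U)$ is the colimit of $F$ over $\mathrm{Disk}(U)$ for every open $U$.*

*In this case $F$ inverts every inclusion that is an equivalence in $\mathbf{CS}$. If $C$ is cocomplete, $F$ extends to $\mathbf{CS}_{/X}$.*

In [AF], the topological enrichment plays the role of the homotopy axiom. It can be removed.

**Theorem C.**

1. *Let $\mathcal M$ be the enriched geometry of $B$-framed topological $n$-manifolds, and let $\mathcal M^\delta=\mathcal M\times_{\mathbf{CS}}\mathbf{CS}^\delta$. For every $V$, restriction $\mathbf H(\mathcal M,V)\to\mathbf H(\mathcal M^\delta,V)$ is an equivalence.*
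2. *Let $V$ be spectra or the derived ∞-category of a ring, with any symmetric monoidal structure. Let $F$ be an excisive, exhaustive, symmetric monoidal functor from the ordinary category of topological $n$-manifolds and embeddings to $V$. If each homotopy group of $F(\mathbb R^n)$ has cardinality less than $2^{\aleph_0}$, then $F$ is factorization homology with coefficients in a unique $n$-disk algebra. This cardinal bound is sharp for $n\ge1$.*

**Corollary D.** *Let $V$ be presentably symmetric monoidal and $X$ any CS space.*

1. *For every conical basis $\mathfrak B$, restriction identifies constructible factorization algebras on $X$ with constructible prefactorization algebras on $\mathfrak B$.*
2. *Constructible factorization algebras form a sheaf of ∞-categories on $X$.*

For conically smooth $X$, take $\mathfrak B$ to be the smooth basics. Their tight inclusions are their isotopy equivalences [AFT1, Theorem 4.3.1]. So Corollary D removes "enough good disks" without changing the definition of a factorization algebra.

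Section 7 proves Theorems A and C(1) in the finitary setting of [AF], without the exhaustion axiom. The original theorem is thus a special case of our results.

The main new ingredient is Lemma 2.1, which replaces global handle theory by Morse theory on open subsets of Euclidean space.

## 2. The cutting lemma

Write $\kappa(u)=\max(-1,\min(1,u))$. For $z=(y,t,l)\in\mathbb R^i\times cL$, put $|z|=(|y|^2+t^2)^{1/2}$ and $\lambda z=(\lambda y,\lambda t,l)$ for $\lambda>0$. Scaling preserves $d$ and identifies $\{|z|>0\}$ with $\{|z|=1\}\times(0,\infty)$.

The balls $\{|z|<r\}$ are relatively compact and form a neighbourhood basis of the centre. In particular, CS spaces are locally compact and metrizable.

**Lemma 2.1.** *Let $X$ be a CS space with conical basis $\mathfrak B$. Suppose $\mathcal G\subset\mathrm{Open}(X)$*

* *contains $\mathrm{Disk}(X)$,*
* *is closed under unions of increasing sequences, and*
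* *contains $U$ whenever $U$ has a cut with all $U_T\in\mathcal G$.*

*Then $\mathcal G=\mathrm{Open}(X)$.*

*Proof.* **Step 0. We may assume $\mathcal G$ is closed under finite disjoint unions.**

Let $\mathcal G'$ consist of the open sets $Z$ with $Z\sqcup D\in\mathcal G$ for all $D\in\mathrm{Disk}(X)$ disjoint from $Z$. Let $\mathcal G''$ consist of the open sets $U$ with $U\sqcup Z\in\mathcal G'$ for all $Z\in\mathcal G'$ disjoint from $U$.

Then $\mathrm{Disk}(X)\subset\mathcal G''\subset\mathcal G'\subset\mathcal G$, and $\mathcal G''$ is closed under finite disjoint unions and increasing unions. It also has the third property, because a cut of $U$ extends to $U\sqcup Z\sqcup D$ by the constant $-1$. Replace $\mathcal G$ by $\mathcal G''$.

Call an open set **hereditary** if all its open subsets lie in $\mathcal G$.

**Step 1. Let $f$ be a cut of $X$ and $W$ an open set. If $W\cap\{f<1\}$ and $W\cap\{f>-1\}$ are hereditary, so is $W$.**

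The hypothesis passes to open subsets of $W$, so it suffices to show $W\in\mathcal G$. Give $N\times(-1,1)$ a product metric. For $x\in N$ put
$$\epsilon(x)=\tfrac12\min\Big(1,\ \operatorname{dist}\big((x,0),\,(N\times(-1,1))\setminus W\big)\Big).$$
This function is continuous, and is positive exactly on $N'=\{x:(x,0)\in W\}$.

Define $g:W\to[-1,1]$ by
$$g(x,u)=\frac{u}{\max(|u|,\epsilon(x))}$$
on the collar, and by $g=\operatorname{sign}f$ on $\{|f|>\frac12\}$. The denominator does not vanish on $W$, and the two formulas agree on their overlap. The map $(x,u)\mapsto(x,u\epsilon(x))$ identifies $N'\times(-1,1)$ with $g^{-1}(-1,1)$. So $g$ is a cut of $W$.

For this cut, $W_T$ is the disjoint union of $\{g>\max T\}$, which lies in $\{f>-1\}$, and an open subset of $W\cap\{f<1\}$. Hence every $W_T$ lies in $\mathcal G$, and so does $W$.

**Step 2. Any union $U$ of hereditary open sets is hereditary.**

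For $x\in U$, choose a $\mathfrak B$-chart centred at $x$ and $\eta>0$ such that $\{|z|<3\eta\}$ is a hereditary subset of $U$. Let $B_x=\{|z|<\eta\}$. The function $\kappa(|z|/\eta-2)$, extended by $1$, is a cut of $X$. It is continuous because $\{|z|\le3\eta\}$ is compact, and it equals $-1$ on $B_x$.

By Step 1, if $Y$ is hereditary then so is $Y\cup B_x$. Thus finite unions of the $B_x$ are hereditary. Countably many $B_x$ cover $U$, and an increasing union of hereditary sets is hereditary.

**Step 3. In a $\mathfrak B$-chart, $O\times c_rL\in\mathcal G$ for every open $O\subset\mathbb R^i$ and every $0<r<\infty$.**

This is the handle induction of [AF], applied to the core. Fix $r$. Call a smooth $i$-manifold good if the assertion holds for every $O$ diffeomorphic to it. Then $\mathbb R^i$ is good, and good manifolds are closed under finite disjoint unions and increasing unions.

For a smooth cut of $Y$, put $Y_-=\{f<1\}$ and $Y_+=\{f>-1\}$. Then
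$$Y_T\cong Y_-\sqcup(N\times\mathbb R)^{\sqcup(|T|-1)}\sqcup Y_+ .\tag{2.1}$$
A cut of $O$ pulls back to a cut of $O\times c_rL$. So $Y$ is good if $Y_-$, $Y_+$ and $N\times\mathbb R$ are.

Cutting along equators shows inductively that each $S^k\times\mathbb R^{i-k}$ is good. Now cut the interior of a finite handlebody along the attaching region of its last handle, of index $q$. The three pieces are the interior of the previous handlebody, $\mathbb R^i$, and $S^{q-1}\times\mathbb R^{i-q+1}$. So interiors of finite handlebodies are good. By Morse theory, every $O$ is an increasing union of these.

**Step 4. The open set $\{d\ge i\}$ is hereditary for every $i$.**

It is empty for large $i$. Assume $\{d\ge i+1\}$ is hereditary. By Step 2, it suffices to show that every open subset $W$ of a $\mathfrak B$-chart $\mathbb R^i\times cL$ lies in $\mathcal G$.

Write $\{y:(y,v)\in W\}$ as an increasing union of open sets $O_m$ that are relatively compact in it. Choose $r_m$ decreasing to $0$ with $O_m\times c_{4r_m}L\subset W$. The sets
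$$W_m=(O_m\times c_{4r_m}L)\ \cup\ (W\cap\{t>3r_m\})$$
increase to $W$.

The function $\kappa(t/r_m-2)$ is a cut of $W_m$, with collar $O_m\times L\times(r_m,3r_m)$. Each $(W_m)_T$ is the disjoint union of some $O_m\times c_rL$ and an open set missing the core. The first lies in $\mathcal G$ by Step 3, and the second by the inductive hypothesis. So $W_m\in\mathcal G$, and therefore $W\in\mathcal G$.

Taking $i=0$ proves the lemma. ∎

**Remark 2.2.** Every cut used comes from $|z|$, from $t$, or from a smooth function of $y$, modified as in Steps 0 and 1. If $X$ is a manifold, each $N$ that occurs is a manifold. If $X=M/G$ and the charts come from tubes, each cut lifts to an equivariant collar-gluing of $M$. So imposing excision only for such cuts gives the same theorems.

## 3. Spaces of embeddings

We use Lurie's Seifert–van Kampen theorem [HA, Theorem A.3.1]:

> Let $Y$ be a topological space and $\chi:I\to\mathrm{Open}(Y)$ a functor from a small category. If $\{\alpha:y\in\chi(\alpha)\}$ is weakly contractible for every $y\in Y$, then $\operatorname{hocolim}\chi\to Y$ is a weak equivalence.

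On a basic with a chosen chart, define
$$\sigma_s(z)=\frac{z}{1+s|z|}\qquad(s\ge0).$$
This is an isotopy that starts at the identity and fixes the centre. For $s>0$, the map $\sigma_s$ is an isomorphism onto the ball of radius $1/s$. On a multibasic, apply it to each component.

**Lemma 3.1.** *An embedding of multibasics is an equivalence in $\mathbf{CS}$ if and only if it is tight.*

*Proof.* An equivalence is bijective on components. Matched components embed in each other, so they have the same minimum of $d$. Hence it is tight.

The converse is a homotopical form of the uniqueness of cone neighbourhoods [Kw]. The inclusion of a ball $B_r$ into a basic $B$ is an equivalence, with inverse $\sigma_{1/r}$. Let $e:B\to B'$ be a tight embedding of basics. After translating the chart of $B'$ along its core, $e$ preserves centres. Choose $B'_s\subset e(B)$, and then $B_r$ with $e(B_r)\subset B'_s$. In
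$$B_r\xrightarrow{e}B'_s\xrightarrow{e^{-1}}B\xrightarrow{e}B',$$
both composites of two consecutive maps are inclusions of balls. By two-out-of-six, $e$ is an equivalence. ∎

**Lemma 3.2.** *For a multibasic $D$ and a Weiss diagram $\chi$ in a CS space $U$,*
$$\operatorname{colim}_\alpha\mathrm{Emb}(D,\chi(\alpha))\xrightarrow{\ \simeq\ }\mathrm{Emb}(D,U).$$

*Proof.* Let $c\subset D$ be the finite set of centres. For $W\subset U$ open, let $E(W)\subset\mathrm{Emb}(D,U)$ be the open set of embeddings $e$ with $e(c)\subset W$. Seifert–van Kampen gives $\operatorname{colim}_\alpha E(\chi(\alpha))\simeq\mathrm{Emb}(D,U)$.

The homotopy $e\mapsto e\sigma_s$ preserves both $E(W)$ and its subspace $\mathrm{Emb}(D,W)$. By the tube lemma, it carries any given compact subset of $E(W)$ into that subspace for large $s$. So $\mathrm{Emb}(D,W)\subset E(W)$ is a weak equivalence. ∎

The inclusion $\mathrm{Disk}(U)\subset\mathrm{Open}(U)$ is a Weiss diagram. Indeed, its members containing a given finite set form a nonempty, downward directed poset.

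The next two proofs follow the localization strategy of [AF], [KSW] and [Ar]. We apply Seifert–van Kampen directly to embedding spaces, which avoids any appeal to isotopy extension or to Kister's theorem.

For a functor $\gamma:J\to K$, let $wJ$ be the wide subcategory of maps that $\gamma$ inverts, and similarly for slices. Write $|-|$ for the classifying space.

**Lemma 3.3.** *Suppose $|wJ|\to K^\simeq$ is an equivalence, and so is $|w(J_{/j})|\to(K_{/\gamma j})^\simeq$ for every $j$. Then $\gamma$ is a localization at $wJ$.*

*Proof.* Let $w_p\subset\mathrm{Fun}([p],J)$ be the wide subcategory of transformations with components in $wJ$. Mazel-Gee [MG] proves that the complete Segal space generated by $[p]\mapsto|w_p|$ is the localization of $J$ at $wJ$. So it suffices to show that $|w_p|\to\mathrm{Fun}([p],K)^\simeq$ is an equivalence. This holds for $p=0$.

Forgetting the first object is a cocartesian fibration $w_p\to w_{p-1}$. Its fibre over $j_1\to\dots\to j_p$ is $w(J_{/j_1})$. By the second hypothesis, its transport functors are weak equivalences. By Quillen's Theorem B, the homotopy fibres of $|w_p|\to|w_{p-1}|$ are therefore $(K_{/\gamma j_1})^\simeq$. These are also the fibres of $\mathrm{Fun}([p],K)^\simeq\to\mathrm{Fun}([p-1],K)^\simeq$. Induct on $p$. ∎

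**Proposition 3.4.** *For any CS space $X$ and any conical basis, $\mathrm{Disk}(X)\to\mathbf D_{/X}$ is a localization at the tight inclusions.*

*Proof.* We show that
$$|w\mathrm{Disk}(X)|\to(\mathbf D_{/X})^\simeq\tag{3.1}$$
is an equivalence. The same statement for each $U\in\mathrm{Disk}(X)$ in place of $X$ is the second hypothesis of Lemma 3.3.

The map (3.1) lies over $\mathbf D^\simeq$. On homotopy fibres over $D$ it is
$$\operatorname{colim}_{U\in w\mathrm{Disk}(X)}\mathrm{Eq}(D,U)\to\mathrm{Emb}(D,X),$$
where, by Lemma 3.1, $\mathrm{Eq}(D,U)$ is the space of tight embeddings.

Let $E'(U)\subset\mathrm{Emb}(D,X)$ consist of the embeddings that send the centres of $D$ to the cores of the components of $U$, exactly one to each. Embeddings preserve $d$. So a centre $c$ goes to the core of a component $U_a$ exactly when it goes to $U_a$ and $d(c)=\min d|_{U_a}$. Hence $E'(U)$ is open. It is monotone under tight inclusions.

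The shrinking argument of Lemma 3.2 shows that $\mathrm{Eq}(D,U)\subset E'(U)$ is a weak equivalence. Every point of $X$ lies on the core of arbitrarily small members of $\mathfrak B$. So for each $e$, the subposet $\{U:e\in E'(U)\}$ of $w\mathrm{Disk}(X)$ is nonempty and downward directed. Seifert–van Kampen finishes the proof. ∎

**Lemma 3.5.** *The functor $\mathcal T\to\Delta^{\mathrm{op}}$ that regards $T$ as an ordered set is final. For any cut of $U$, the diagram $T\mapsto U_T$ in $\mathbf{CS}_{/U}$ factors through it, via the bar construction*
$$[p]\mapsto U_-\sqcup(N\times\mathbb R)^{\sqcup p}\sqcup U_+ .$$

*Proof.* The comma category at $[p]$ consists of sets $T$ with a monotone map $T\to[p]$. These are the nonempty finite chains in the poset $(-1,1)\times[p]$, where $(u,j)<(u',j')$ means $u<u'$ and $j\le j'$. That poset is directed, so its poset of chains is weakly contractible. This proves finality.

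Let $\mathcal J$ be the simplicial category whose objects are the sets $[-1,1]\setminus T$, with $T\in\mathcal T$ or $T=\emptyset$. Its simplices of morphisms are continuous families of strictly increasing continuous maps that are the identity on a common neighbourhood of $\pm1$.

Every monotone map of component sets preserving the first and last component is realized by a morphism. The morphisms realizing it form a contractible space, by convexity. Passing from components to the gaps between them therefore gives $\mathcal J\simeq(\Delta^{\mathrm{op}})^\triangleright$.

A morphism $g$ induces an embedding $U_T\to U_{T'}$, equal to $\mathrm{id}_N\times g$ on the collar and to the identity elsewhere. This defines a functor $\mathcal J\to\mathbf{CS}$ extending the given diagram. ∎

Thus, for a symmetric monoidal $F$ on an enriched geometry, excision says that
$$F(U_-)\otimes_{F(N\times\mathbb R)}F(U_+)\xrightarrow{\ \simeq\ }F(U).$$

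## 4. Proofs of Theorem B and Corollary D

### Proof of Theorem B

The functors $\mathrm{Map}(-,c):C\to\mathrm{Spaces}^{\mathrm{op}}$ preserve and jointly detect colimit cones and equivalences. So we may assume $C$ is cocomplete.

Clearly (3) implies (2). Excision is descent for the Weiss cover $(U\setminus f^{-1}(u))_{u\in(-1,1)}$. An increasing sequence is a Weiss cover of its union, and $T\mapsto\min T$ is a final functor from its Čech poset to $\mathbb N$. So (2) implies (1).

By Proposition 3.4, $F|_{\mathrm{Disk}(X)}$ factors through a functor $A:\mathbf D_{/X}\to C$. Let $A_!$ be its colimit-preserving extension to presheaves on $\mathbf D_{/X}$. For $Y\in\mathbf{CS}_{/X}$ put
$$h_Y=\mathrm{Map}_{/X}(-,Y),\qquad \widetilde F(Y)=A_!(h_Y).$$

The space $h_Y(D\to X)$ is a homotopy fibre of $\mathrm{Emb}(D,Y)\to\mathrm{Emb}(D,X)$. Colimits of spaces are stable under pullback. So Lemma 3.2 gives $\operatorname{colim}_\alpha h_{\chi(\alpha)}\simeq h_U$ for every Weiss diagram $\chi$ in $U$.

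Hence $\widetilde F|_{\mathrm{Open}(X)}$ satisfies (3), and therefore also (1) and (4). It agrees with $F$ on $\mathrm{Disk}(X)$, so it is the left Kan extension of $F|_{\mathrm{Disk}(X)}$. We obtain a transformation $\varepsilon:\widetilde F\to F$ on $\mathrm{Open}(X)$, which is an equivalence exactly when $F$ satisfies (4). So (4) implies (3) and the last two assertions of the theorem.

Finally, assume (1). The open sets on which $\varepsilon$ is an equivalence satisfy the hypotheses of Lemma 2.1. So $\varepsilon$ is an equivalence, and (4) holds. ∎

### Proof of Corollary D

A family of open sets defines an operad, with one operation $(U_1,\dots,U_k)\to U$ whenever the $U_j$ are disjoint subsets of $U$. A *prefactorization algebra* on the family is an algebra over this operad. A *factorization algebra* is a prefactorization algebra on $\mathrm{Open}(X)$ that satisfies Weiss descent and is multiplicative. The latter means that $\bigotimes F(U_j)\to F(\bigsqcup U_j)$ is an equivalence for all $k\ge0$. By Theorem B and Lemma 3.1, constructibility of a factorization algebra does not depend on the conical basis.

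(1) Restriction to $\mathfrak B$ has a left adjoint, operadic left Kan extension [HA, Corollary 3.1.3.5]. Members of $\mathfrak B$ are nonempty and connected, so its indexing category at $U$ is equivalent to $\mathrm{Disk}(U)$. It therefore sends $A$ to
$$U\longmapsto\operatorname{colim}_{B_1\sqcup\dots\sqcup B_k\in\mathrm{Disk}(U)}A(B_1)\otimes\dots\otimes A(B_k).$$

The unit is an equivalence, and the extension satisfies B(4). It is multiplicative because $\mathrm{Disk}(U\sqcup U')=\mathrm{Disk}(U)\times\mathrm{Disk}(U')$. If $A$ is constructible, so is the extension, and it then satisfies Weiss descent by Theorem B.

Conversely, for a constructible factorization algebra, the counit is an equivalence on $\mathrm{Disk}(X)$ by multiplicativity. It is then an equivalence everywhere, by the implication (2)⇒(4) of Theorem B.

(2) We use the dendroidal gluing idea of [KSW]. Let $\mathcal U$ be a covering sieve of $X$. Let $\mathfrak B$ be the conical basis of basics belonging to $\mathcal U$, and let $\mathfrak B_U$ consist of the basics contained in $U$.

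A tree-shaped diagram in the operad of $\mathfrak B$, with root colour $B$, lies in $\mathfrak B_U$ exactly when $B\subset U$. The poset of such $U\in\mathcal U$ has least element $B$. So the dendroidal nerve of $\mathfrak B$ is the levelwise homotopy colimit of the nerves of the $\mathfrak B_U$.

The ∞-category of ∞-operads embeds fully faithfully in dendroidal spaces [HM]. Hence $\mathfrak B=\operatorname{colim}_{U\in\mathcal U}\mathfrak B_U$ as ∞-operads, and
$$\mathrm{Alg}_{\mathfrak B}(V)\simeq\lim_{U\in\mathcal U^{\mathrm{op}}}\mathrm{Alg}_{\mathfrak B_U}(V).$$
Every tight inclusion in $\mathfrak B$ lies in some $\mathfrak B_U$, so this equivalence restricts to constructible algebras. Now apply (1). The same argument applies to every open subset of $X$. ∎

## 5. Proof of Theorem A

We first check that the equivariant case fits the framework. On $M/G$, let $d$ be the local dimension of the manifold of orbits of the given type. For a tube $G\times_HE$, write $E=E^H\oplus E'$. Its orbit space is
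$$E^H\times c\big(S(E')/H\big),$$
and this is a chart. Indeed, off the core the orbit type depends only on the link coordinate, and the stratum contains the directions of $E^H$ and the radial direction.

If $O\subset E^H$ is diffeomorphic to $E^H$, the preimage of $O\times c_r(S(E')/H)$ is again a tube. So the images of tubes form a conical basis. Translations along $E^H$ and the maps $\sigma_s$ lift equivariantly. Hence Lemmas 3.1 and 3.2 hold for equivariant embeddings, with the same proofs and with zero sections as centres.

**Lemma 5.1.** *In every geometry, the following functors are final:*

1. *$\mathrm{Disk}(U)\to\mathcal D_{/\rho_M(U)}$;*
2. *$\sqcup:\mathcal D_{/M}\times\mathcal D_{/M'}\to\mathcal D_{/M\sqcup M'}$.*

*Proof.* In the discrete case, the first functor is an equivalence. Otherwise, the classifying space of its comma category at $D\to\rho_M(U)$ is a homotopy fibre of the map in Lemma 3.2 for the Weiss diagram $\mathrm{Disk}(U)$. So it is contractible.

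Part (2) follows from (1), the identity $\mathrm{Disk}(X)\times\mathrm{Disk}(X')=\mathrm{Disk}(X\sqcup X')$, and cancellation for final functors [HTT, Proposition 4.1.1.3]. ∎

Call $F:\mathcal M\to V$ **Kan extended** if $F(M)$ is the colimit of $F$ over $\mathcal D_{/M}$ for every $M$. By Theorem B and Lemma 5.1(1), a symmetric monoidal $F$ is a homology theory exactly when it is Kan extended and $F|_{\mathcal D}$ is constructible. So the first part of Theorem A follows from the next proposition.

**Proposition 5.2.** *Restriction is an equivalence from Kan extended symmetric monoidal functors $\mathcal M\to V$ to integrable disk algebras.*

*Proof.* Enlarge the universe so that $V$ is small. Let $y:V\to P$ be the symmetric monoidal Yoneda embedding into presheaves with Day convolution [HA, Corollary 4.8.1.12].

Call a map in $P$ a *$V$-equivalence* if $\mathrm{Map}(-,yv)$ inverts it for all $v\in V$. Call it a *reflection* if, in addition, its target is representable. A cone in $V$ is a colimit cone exactly when the induced map from the colimit in $P$ is a reflection.

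Restriction of lax symmetric monoidal $P$-valued functors from $\mathcal M$ to $\mathcal D$ has a left adjoint [HA, Corollary 3.1.3.5]. Let $\widehat A$ be its value on $yA$. Then $\widehat A(M)$ is a colimit over the active maps $(D_1,\dots,D_k)\to M$. The inclusion of those with $k=1$ has a left adjoint, given by disjoint union, so it is final. Thus
$$\widehat A(M)=\operatorname{colim}_{\mathcal D_{/M}}yA .$$
By Lemma 5.1(2), $\widehat A$ is symmetric monoidal. Integrability says precisely that each $\widehat A(M)$ has a reflection $\eta_M$, and that each $\eta_M\otimes\eta_{M'}$ is a reflection.

*Full faithfulness.* Let $F$ be Kan extended and $A=F|_{\mathcal D}$. The counit $\widehat A\to yF$ is a monoidal transformation whose components are reflections. In particular, $A$ is integrable. For any symmetric monoidal $F':\mathcal M\to V$, consider
$$\mathrm{Map}^\otimes(yF,yF')\to\mathrm{Map}^\otimes(\widehat A,yF')\simeq\mathrm{Map}^\otimes(A,F'|_{\mathcal D}).$$

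Monoidal transformations are natural transformations over $\mathrm{Fin}_*$ between functors $\mathcal M^\otimes\to P^\otimes$. Spaces of natural transformations are ends of mapping spaces. The mapping spaces in $P^\otimes$ that occur here are disjoint unions of products of spaces $\mathrm{Map}(yF(M),yF'(M'))$, respectively $\mathrm{Map}(\widehat A(M),yF'(M'))$. The counit identifies these, so the first map is an equivalence.

*Essential surjectivity.* Let $A$ be integrable. The triples $(M,v,\widehat A(M)\to yv)$ form the symmetric monoidal ∞-category $\mathcal M\times_P\mathrm{Fun}([1],P)\times_PV$. Let $\mathcal E$ be the full subcategory of reflections. It contains the unit, and it is closed under ⊗ by integrability.

The projection $\mathcal E\to\mathcal M$ is essentially surjective, and it is fully faithful by the definition of a reflection. So $F:\mathcal M\simeq\mathcal E\to V$ is symmetric monoidal, with a monoidal transformation $\widehat A\to yF$ consisting of reflections. On $\mathcal D$ these are equivalences, because $\widehat A(D)=yA(D)$. Hence $F$ extends $A$ and is Kan extended. ∎

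For the last part of Theorem A, suppose $V$ has geometric realizations and sequential colimits, preserved by ⊗. Call a reflection $\eta$ *stable* if $\eta\otimes yv$ is a reflection for all $v\in V$. Let $P_0\subset P$ consist of the objects with a stable reflection. It contains the representables.

It is also closed under geometric realizations and sequential colimits. Indeed, reflections are functorial, being units of a partially defined left adjoint to $y$. So a simplicial or sequential diagram $(Q_k)$ in $P_0$ has compatible reflections $Q_k\to yv_k$. Both maps in
$$\operatorname{colim}Q_k\to\operatorname{colim}yv_k\to y(\operatorname{colim}v_k)$$
are $V$-equivalences, and they remain so after tensoring with any $yv$.

Let $A$ be constructible. By Lemma 5.1(1), $\widehat A\rho_M$ satisfies B(4). So it is excisive and exhaustive, and it extends to $\mathbf{CS}_{/X}$. By Lemma 3.5, its excision colimits are geometric realizations of simplicial objects with terms $\widehat A\rho_M(U_T)$. Lemma 2.1, applied to $\{U:\widehat A\rho_M(U)\in P_0\}$, now gives $\widehat A(M)\in P_0$.

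The tensor product of a stable reflection with any presheaf is a colimit of $V$-equivalences, hence a $V$-equivalence. So $\eta_M\otimes\eta_{M'}$ is a composite of two $V$-equivalences, and $A$ is integrable. ∎

## 6. Proof of Theorem C

We use the following form of the Mather–Thurston theorem.

> Let $\mathsf E=\mathrm{Emb}(\mathbb R^n,\mathbb R^n)$ be the topological monoid of topological self-embeddings, and $\mathsf E^\delta$ the underlying discrete monoid. Then $B\mathsf E^\delta\to B\mathsf E$ is a weak equivalence.

Here Segal [Se] identifies the source with Haefliger's space $B\Gamma^0_n$, and $B\Gamma^0_n\simeq B\mathrm{Top}(n)$ by Mather [Ma] and Thurston [Th]. See McDuff [McD, §2]. The question of when the ordinary category of disks localizes to the enriched one is discussed in the appendix of [Ar], and I claim no novelty for that step.

**Part (1).** We apply Lemma 3.3 to $\mathcal D^\delta\to\mathcal D$. The hypothesis on slices is (3.1). Without framings, $|w\mathcal D^\delta|\to\mathcal D^\simeq$ is the map
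$$\coprod_k(B\mathsf E^\delta)^k_{h\Sigma_k}\to\coprod_k(B\mathsf E)^k_{h\Sigma_k},$$
which is an equivalence. With framings, it is the pullback of this map along a map of ∞-groupoids, because colimits of spaces are stable under pullback.

So $\mathcal D^\delta\to\mathcal D$ is a localization at the tight embeddings. These are closed under ⊔. By [HA, Proposition 4.1.7.4], $\mathcal D$-algebras are therefore equivalent to constructible $\mathcal D^\delta$-algebras.

The functors $\mathcal D^\delta_{/M}\to\mathcal D_{/M}$ are final by Lemma 5.1(1), so the two notions of integrability agree. Theorem A, applied to both geometries, proves (1).

**Part (2).** By (1) and Theorem A, it suffices to prove that $F$ is constructible. This is analogous to Keesee's derivation of the homotopy axiom from continuity [Ke].

Fix $j$ and put $H=\pi_jF$. This functor sends increasing unions to colimits of sets. Let $B_r\subset\mathbb R^n$ be the open ball of radius $r$. We claim that $H(B_r)\to H(\mathbb R^n)$ is bijective.

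*Injectivity.* Suppose $x,x'\in H(B_r)$ have the same image. Both come from $H(B_a)$ for some $a<r$. Choose a homeomorphism $\mathbb R^n\to B_r$ that is the identity on $B_a$. It sends the common image to $x$, and also to $x'$. So $x=x'$.

*Surjectivity.* For $x\in H(\mathbb R^n)$ put
$$b(x)=\inf\{r>0:x\text{ comes from }H(B_r)\}<\infty .$$
Dilation by $\lambda>0$ gives $b(\lambda_*x)=\lambda\,b(x)$. If $b(x)>0$, the elements $\lambda_*x$ are pairwise distinct, which contradicts the cardinality bound. So $b(x)=0$, and $x$ comes from every $H(B_r)$.

Thus $F$ inverts the inclusions of balls. The two-out-of-six argument of Lemma 3.1 shows that it inverts every self-embedding of $\mathbb R^n$. Being symmetric monoidal, it inverts every tight embedding.

*Sharpness.* Take chain complexes of abelian groups under ⊕. Let $F(M)$ be the free abelian group on the set of points of $M$, in degree $0$. For a Weiss diagram $\chi$ in $U$,
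$$\operatorname{colim}F\chi\simeq\bigoplus_{x\in U}C_*\big(\{\alpha:x\in\chi(\alpha)\}\big)\simeq F(U).$$
So $F$ is symmetric monoidal, excisive and exhaustive. For $n\ge1$, the group $F(\mathbb R^n)$ has cardinality $2^{\aleph_0}$, and $F(B_1)\to F(\mathbb R^n)$ is not surjective. So $F$ is not factorization homology. ∎

## 7. The finitary setting

Call a topological manifold **finitary** if it is the interior of a compact manifold with boundary.

**Proposition 7.1.** *Theorems A and C(1) hold for the enriched and discrete categories of finitary $B$-framed $n$-manifolds, with the exhaustion axiom omitted. Excision is imposed only when $U$ and all $U_T$ are finitary, and integrability only for finitary manifolds.*

*Proof.* Proposition 5.2 and the argument of §6 apply unchanged, and so does the existence part of Theorem A.

Let $F$ be symmetric monoidal and constructible. For $v\in V$, put $F_v=\mathrm{Map}(F(-),v)$, with values in $\mathrm{Spaces}^{\mathrm{op}}$. Let $\widetilde F_v$ be the left Kan extension of $F_v|_{\mathcal D}$ to all $B$-framed manifolds. By Theorem B, it is excisive and inverts isotopy equivalences. In particular, a Kan extended $F$ is excisive.

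Conversely, let $F$ be excisive. Call a finitary manifold *good* if $\widetilde F_v\to F_v$ is an equivalence on it for all $v$ and all framings. We must show that every finitary manifold is good.

Let $\mathcal K_0$ consist of the finite disjoint unions of copies of $\mathbb R^n$. Let $\mathcal K_{m+1}$ consist of the finitary manifolds having a cut with all $U_T\in\mathcal K_m$. These classes increase, are closed under finite disjoint unions, and consist of good manifolds. By (2.1) and the induction in Step 3 of Lemma 2.1, their union contains the interior of every finite handlebody. For $n\ne4$, every compact topological $n$-manifold is a handlebody ([KS], [FQ]; classical for $n\le3$), and we are done.

Let $n=4$, and suppose first that $Y$ is finitary with no compact component. Then $Y$ is smoothable [FQ, §8.2]. Let $N$ be the boundary of a compact manifold with interior $Y$, and let $Y_0\subset Y$ be the complement of a closed collar of $N$. There is a compact smooth codimension-zero submanifold $Z$ with
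$$Y_0\subset\operatorname{int}Z\subset Y.$$

The inclusion $Y_0\subset Y$ is an isotopy equivalence, so $\widetilde F_v$ inverts it. So does $F$. To see this, cut both manifolds along a parallel copy of $N$ inside $Y_0$. Excision and monoidality reduce the claim to inclusions $N\times(a,b)\subset N\times(a,b')$. These are isotopy equivalences between good manifolds, since $N$ is a closed 3-manifold.

Thus the comparison map for $Y$ is a retract of the one for $\operatorname{int}Z$, which is good. So $Y$ is good.

Finally, cut an arbitrary finitary 4-manifold along a small sphere in each component. Every resulting $U_T$ is finitary with no compact component, so the manifold is good. ∎

## References

* [AF] D. Ayala, J. Francis, *Factorization homology of topological manifolds*, J. Topol. 8 (2015); arXiv:1206.5522.
* [AFT1] D. Ayala, J. Francis, H. L. Tanaka, *Local structures on stratified spaces*, Adv. Math. 307 (2017).
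* [AFT2] D. Ayala, J. Francis, H. L. Tanaka, *Factorization homology of stratified spaces*, Selecta Math. 23 (2017); arXiv:1409.0848.
* [Ar] K. Arakawa, *A context for manifold calculus*, arXiv:2403.03321.
* [FQ] M. Freedman, F. Quinn, *Topology of 4-manifolds*, Princeton, 1990.
* [HA] J. Lurie, *Higher Algebra*, 2017.
* [HM] V. Hinich, I. Moerdijk, *On the equivalence of Lurie's ∞-operads and dendroidal ∞-operads*, J. Topol. 17 (2024).
* [Ho] A. Horev, *Genuine equivariant factorization homology*, arXiv:1910.07226.
* [HTT] J. Lurie, *Higher Topos Theory*, Princeton, 2009.
* [Ke] J. W. Keesee, *On the homotopy axiom*, Ann. of Math. 54 (1951).
* [KS] R. Kirby, L. Siebenmann, *Foundational essays on topological manifolds, smoothings, and triangulations*, Princeton, 1977.
* [KSW] E. Karlsson, C. Scheimbauer, T. Walde, *Assembly of constructible factorization algebras*, arXiv:2403.19472.
* [Kw] K. W. Kwun, *Uniqueness of the open cone neighborhood*, Proc. Amer. Math. Soc. 15 (1964).
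* [Ma] J. Mather, *The vanishing of the homology of certain groups of homeomorphisms*, Topology 10 (1971).
* [McD] D. McDuff, *The homology of some groups of diffeomorphisms*, Comment. Math. Helv. 55 (1980).
* [MG] A. Mazel-Gee, *The universality of the Rezk nerve*, arXiv:1510.03150.
* [Mt] T. Matsuoka, *Descent properties of the topological chiral homology*, arXiv:1409.6944.
* [Q] F. Quinn, *Ends of maps, II*, Invent. Math. 68 (1982).
* [Se] G. Segal, *Classifying spaces related to foliations*, Topology 17 (1978).
* [Si] L. Siebenmann, *Deformation of homeomorphisms on stratified sets*, Comment. Math. Helv. 47 (1972).
* [SSS] C. Scheimbauer, P. Steffens, W. Stewart, *On dualizability and invertibility in the higher Morita category*, arXiv:2607.16953.
* [Th] W. Thurston, *Foliations and groups of diffeomorphisms*, Bull. Amer. Math. Soc. 80 (1974).
* [We] T. A. N. Weelinck, *Equivariant factorization homology of global quotient orbifolds*, arXiv:1810.12021.
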